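\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\begin{document}
\allowdisplaybreaks

\title[Zero-Debye-length limit with depletion layers]
{The zero-Debye-length limit of the planar electro-diffusion model for
arbitrary data: depletion layers and their free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit of vanishing Debye length for planar solutions of the
electro-diffusion model, for every bounded doping profile, all integrable
initial densities and all times. The data are not prepared and vacuum is
allowed. In general the limit is not quasineutral. After an initial layer it
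solves a free boundary problem, whose depletion regions survive for a time of
order one. It is quasineutral for all data if and only if the doping does not
change sign. When the carriers more than suffice to screen the doping,
neutrality is restored by a time independent of the initial distribution, and
the convergence is uniform on the whole time axis. The proof rests on a
contraction property that is uniform in the Debye length and on a comparison
argument that passes through the vacuum.
\end{abstract}
\maketitle

\section{Introduction and Main Results}\label{S1}

Two oppositely charged species in a viscous electrolyte are described by the
Nernst-Planck-Poisson-Navier-Stokes system
\begin{equation}\label{full}
\begin{aligned}
& n_t=\operatorname{div}(\nabla n-n\nabla\Phi-nv),\qquad
  p_t=\operatorname{div}(\nabla p+p\nabla\Phi-pv),\\
& \lambda^2\Delta\Phi=n-p-D(x),\\
& v_t+v\cdot\nabla v+\nabla\pi-\mu\Delta v=(n-p)\nabla\Phi,\qquad
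  \operatorname{div}v=0 .
\end{aligned}
\end{equation}
Here $n,p$ are the densities of the negative and positive carriers, $\Phi$ is
the potential, $v$ the velocity, $D$ the doping profile and $\lambda$ the
scaled Debye length. Setting $\lambda=0$ gives the quasineutral relation
$n-p=D$. Li \cite{Li} justified this limit on the torus under two hypotheses.
The initial charge $n_0-p_0-D$ is a prescribed term of order $\lambda^2$, and
the neutral system has a smooth solution with $n+p\ge\kappa_0>0$. Unprepared
data are left open in \cite{Li}, and vacuum is identified there as the obstacle
to uniform estimates.

The two issues are linked. A charge of order one creates a field of order
$\lambda^{-2}$, which can sweep all carriers out of a neighbourhood of a
junction. We remove both hypotheses for planar solutions and find the dynamics
that then replaces the neutral system. We study
\begin{equation}\label{dd}
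\begin{aligned}
& n_t=(n_x-n\Phi_x)_x,\quad p_t=(p_x+p\Phi_x)_x,\quad
  \lambda^2\Phi_{xx}=n-p-D, && 0<x<1,\\
& n_x=p_x=\Phi_x=0, && x=0,1 .
\end{aligned}
\end{equation}
By even periodic extension in $x=x_1$, a solution of \eqref{dd} gives a
solution of \eqref{full} on a three-dimensional torus, with $v=0$ and
$\pi_x=(n-p)\Phi_x$. System \eqref{dd} is also the drift-diffusion model of an
insulated semiconductor device.

Throughout, $D\in L^\infty(0,1)$ is arbitrary. The total masses $m_n,m_p>0$ are
fixed and satisfy $m_n-m_p=\int_0^1D$. We describe a state by the distribution
functions $N=\int_0^xn$ and $P=\int_0^xp$. The state space is
\[
X=\{U=(N,P)\in C([0,1])^2:\ N,P\text{ nondecreasing},\
U(0)=(0,0),\ U(1)=(m_n,m_p)\},
\]
with the norm $\|U\|=\max(\|N\|_\infty,\|P\|_\infty)$. It contains all
nonnegative $L^1$ densities with these masses. The rescaled field
$\lambda^2\Phi_x$ is
\[
e=e_U=N-P-\int_0^xD,\qquad e(0)=e(1)=0,
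\]
and \eqref{dd} becomes
\begin{equation}\label{cdf}
N_t=N_{xx}-\lambda^{-2}eN_x,\qquad P_t=P_{xx}+\lambda^{-2}eP_x .
\end{equation}
We write $S_\lambda(t)U_0$ for the solution of \eqref{cdf} with initial value
$U_0\in X$.

The limit takes its values in the closed set of \emph{relaxed states}
\[
\cR=\{U\in X:\ N\text{ and }P\text{ are constant on each component of }
\{e_U\neq0\}\}.
\]
A relaxed state is neutral on $\{e=0\}$ and has no carriers in the
\emph{depletion region} $\{e\ne0\}$. Given $F,G\in C([0,1])$, we call
$U\in\cR$ \emph{admissible with fluxes} $(F,G)$ if $U$ is Lipschitz, the product
$w=np$ of $n=N'$ and $p=P'$ has a Lipschitz representative, and
\begin{equation}\label{adm}
w'=-(pF+nG)\ \text{ a.e.},\qquad eF\ge0\ge eG .
\end{equation}
The inequalities say that carriers cross a depletion region only in the
direction in which the field pushes them. For $V\in X$ and $h>0$, one implicit
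time step of the limiting dynamics is the problem
\begin{equation}\label{step}
\text{find $U$ that is admissible with fluxes }(F,G)=(V-U)/h .
\end{equation}
The initial layer lives on the time scale $s=t/\lambda^2$ and is governed by
\begin{equation}\label{layer}
N_s+eN_x=0,\qquad P_s-eP_x=0 .
\end{equation}

Our main result is the following.

\begin{thm}\label{th1}
Let $D\in L^\infty(0,1)$.

{\rm(i)} Problem \eqref{step} has exactly one solution $U=J_hV$. For $V\in\cR$
the limit
\[
S(t)V=\lim_{h\to0}J_h^{\lceil t/h\rceil}V
\]
exists locally uniformly in $t\ge0$. It defines a continuous semigroup of
contractions on $\cR$.

{\rm(ii)} For data in $X\cap C^2$, system \eqref{layer} has a unique locally
Lipschitz solution with values in $X$. The solution operators extend to
contractions $\cT(s)$ of $X$. For every $U_0\in X$ the limit
$\Pi U_0=\lim_{s\to\infty}\cT(s)U_0$ exists and lies in $\cR$, and $\Pi$ is the
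identity on $\cR$.

{\rm(iii)} If $U_0^\lambda\to U_0$ in $X$ as $\lambda\to0$, then for every
$T<\infty$
\begin{equation}\label{conv}
\lim_{\lambda\to0}\ \sup_{0\le t\le T}
\big\|S_\lambda(t)U_0^\lambda-S(t)\Pi U_0-\big(\cT(t/\lambda^2)U_0-\Pi U_0\big)\big\|=0 .
\end{equation}
\end{thm}

Thus, for each $t>0$, the whole family of densities converges weakly as
measures, and $\lambda^2\Phi^\lambda_x$ converges uniformly. The next theorem
gives the equations satisfied by the limit. We use the notation
\begin{equation}\label{defH}
Z=n+p,\qquad w=np,\qquad H=w_x/Z\ \text{ on }\{w>0\},\qquad
H=0\ \text{ on }\{w=0\}.
\end{equation}

\begin{thm}\label{th2}
Let $V\in\cR$ and $(N,P)(t)=S(t)V$. For $t>0$ the densities $n=N_x$ and
$p=P_x$ are functions, and $w_x$ and $H$ are integrable on $(0,1)\times(t,T)$
for all $T<\infty$. Moreover
\begin{equation}\label{smooth}
\|Z(t)\|_{L^3}^3+\int_t^\infty\|w_x(s)\|_{L^1}^2\,ds\le K(1+1/t),
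\end{equation}
where $K$ depends only on $\|D\|_\infty$, $m_n$ and $m_p$. For $0\le s<t$ and
every $x$, the value $e(x,t)$ lies between $0$ and $e(x,s)$. For $0<s<t$ and
a.e.\ $x$,
\begin{equation}\label{fb}
\Big|N(x,t)-N(x,s)-\int_s^tH(x,r)\,dr\Big|\le|e(x,s)|-|e(x,t)|,
\end{equation}
and the same inequality holds for $P$.
\end{thm}

\begin{rem}
The depletion region can only shrink. Once a point has left it, \eqref{fb}
reads $N_t=P_t=H$. This is the quasineutral equation
\[
n_t=p_t=\Big(\frac{(np)_x}{n+p}\Big)_x,\qquad n-p=D .
\]
Suppose that there is a single depletion interval $(a(t),b(t))$, with
$D(a)<0<D(b)$, and that the solution is smooth up to its ends. Then $np=0$ at
the ends, $\int_a^bD=0$, and the continuity of $N$ and $P$ gives the nonlocal
Stefan condition
\[
D(a)\dot a=D(b)\dot b=\frac{(np)_x(a-)}{|D(a)|}-\frac{(np)_x(b+)}{|D(b)|}.
\]
Minority carriers diffuse to one end, cross the layer instantly and discharge
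it. We shall not use this classical form.
\end{rem}

The last theorem describes when the limit is quasineutral. Let
\[
\delta=m_n-\int_0^1D_+=m_p-\int_0^1D_-
\]
be the excess of carriers over the amount needed to screen the doping.

\begin{thm}\label{th3}
Let $U_0\in X$, and let $e(t)$ be the field of $S(t)\Pi U_0$.

{\rm(i)} If $D$ does not change sign, or if $e_{U_0}=0$, then $e(t)=0$ for all
$t\ge0$.

{\rm(ii)} If $\delta<0$, then $e(t)\ne0$ for all $t\ge0$.

{\rm(iii)} If $\delta>0$, then $e(t)=0$ for all $t>1+K\delta^{-4}$, where $K$
depends only on $\|D\|_\infty$, $m_n$ and $m_p$. In this case \eqref{conv} also
holds with $T=\infty$.

{\rm(iv)} If $\delta>0$ and $D$ changes sign, then there are $t_0,c_0>0$ and a
nonempty open set of data $U_0\in X$ for which $\|e(t)\|_\infty\ge c_0$ on
$[0,t_0]$.
\end{thm}

\begin{rem}
The open set in (iv) contains smooth, strictly positive densities that are
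constant near $x=0,1$. For these data $n^\lambda-p^\lambda-D$ does not tend to
zero on $(0,t_0)$, even in the sense of distributions. So for every
sign-changing planar doping, the quasineutral limit for \eqref{full} fails
without some preparation of the data, however many carriers are present.
\end{rem}

\begin{rem}
The method is one-dimensional. The limit with depletion for non-planar
solutions of \eqref{full}, where the fluid takes part, remains open. We obtain
no rate of convergence. The limit is characterized uniquely by the
$\lambda$-independent scheme \eqref{step}; we do not claim that the properties
in Theorem \ref{th2} alone determine it.
\end{rem}

The difficulty is that the free energy of unprepared data is of order
$\lambda^{-2}$. Its dissipation does not control the slow dynamics uniformly in
$\lambda$, and there is no smooth neutral solution to expand around. We use
instead the fact that \eqref{cdf} is a contraction in $X$ for every $\lambda$.
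This reduces the slow limit to the stationary problem \eqref{step}, and it
joins the two time scales without any estimate of the matching region. The main
step is the uniqueness for \eqref{step} (Lemma \ref{Luniq}). There $D$ is only
measurable, and both the vacuum set and the free boundary may be arbitrary
closed sets. The entropy inequality behind Theorems \ref{th2} and \ref{th3}
comes from a first integral that holds on the depletion intervals of the
preceding time step (Lemma \ref{Lent}).

We now recall earlier work. J\"ungel and Peng \cite{JP} proved the quasineutral
limit without doping by the entropy method. Gasser, Levermore, Markowich and
Schmeiser \cite{GLMS} studied the limits on the time scales $\lambda^2$ and $1$
separately, the second for prepared data and a restricted class of dopings.
Theorem \ref{th1} connects these two limits in one dimension. Smooth
sign-changing dopings were treated by Wang, Xin and Markowich \cite{WXM} and by
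Hsiao and Wang \cite{HW}. Initial and boundary layers in three dimensions were
treated by Liu, Wang and Xu \cite{LWX}. Like \cite{Li}, these works stay close
to a smooth neutral solution without vacuum. For the undoped system with fluid
in bounded domains, see Constantin, Ignatova and Lee \cite{CIL} and Zhang and
Zhang \cite{ZZ}.

Depletion regions have been justified for steady states. Brezzi, Capelo and
Gastaldi \cite{BCG} treated reverse-biased diodes. Caffarelli, Dolbeault,
Markowich and Schmeiser \cite{CDMS} treated insulated equilibria and found that
the amount of carriers decides between neutrality and a free boundary problem.
Theorem \ref{th3} is the dynamical form of their alternative. Transients of
junction devices have been analysed by asymptotic expansions, see \cite{MRS}.
We know of no earlier convergence theorem for the time-dependent problem with
moving depletion regions. Distribution functions are a familiar tool in one
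dimension; see \cite{DW} for bipolar drift-diffusion at fixed Debye length. The
passage from resolvents to semigroups follows Crandall and Liggett \cite{CL}
and Brezis and Pazy \cite{BP}. The compactness argument in Section \ref{S4} is
in the spirit of Alt and Luckhaus \cite{AL}.

We close this section with notation. We put $m=m_n+m_p$, and integrals without
limits are over $(0,1)$. The letter $K$ denotes constants that depend only on
$\|D\|_\infty$, $m_n$ and $m_p$. Section \ref{S2} contains the uniform
estimates. Theorem \ref{th1} is proved in Section \ref{S3}, and Theorems
\ref{th2} and \ref{th3} in Section \ref{S4}.

\section{The uniform estimates}\label{S2}

For $U\in X\cap C^2$ define $A_\lambda U=(F,G)$ by
\begin{equation}\label{flux}
F=-n'+\lambda^{-2}en,\qquad G=-p'-\lambda^{-2}ep .
\end{equation}
Then \eqref{cdf} reads $U_t+A_\lambda U=0$. Both \eqref{flux} and \eqref{adm}
are invariant under two symmetries.
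\begin{itemize}
\item The \emph{exchange} is $(n,p,D,e,F,G)\mapsto(p,n,-D,-e,G,F)$.
\item The \emph{reflection} replaces $n,p,D$ by their values at $1-x$. It
replaces $e,F,G$, and the difference of two states, by minus their values at
$1-x$.
\end{itemize}

If $U\in\cR$, then $e'=-D$ on each component of $\{e\neq0\}$. Hence $e$ is
Lipschitz and $e'=-D\one_{\{e\ne0\}}$ a.e. If $U\in\cR$ is absolutely
continuous, it follows that a.e.
\begin{equation}\label{alg}
\begin{gathered}
n-p=D\one_{\{e=0\}},\qquad w=n(n-D)_+,\qquad \min(n,p)=(n-D_+)\one_{\{e=0\}},\\
n=\nu(w,D)\one_{\{e=0\}},\qquad p=\nu(w,-D)\one_{\{e=0\}},
\end{gathered}
\end{equation}
where $\nu(w,D)=\frac12\big(D+\sqrt{D^2+4w}\,\big)$.

\subsection{The contraction estimate}

\begin{lem}\label{Lcon}
For $U,\tilde U\in X\cap C^2$ and $h>0$,
\begin{equation}\label{accr}
\|U-\tilde U\|\le\|U-\tilde U+h(A_\lambda U-A_\lambda\tilde U)\| .
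\end{equation}
For each $V\in X$ the equation $U+hA_\lambda U=V$ has a unique solution
$U=J_h^\lambda V$ in $X\cap C^2$, and $J^\lambda_h$ is a contraction of $X$.
\end{lem}

\begin{proof}
By the exchange symmetry, and by interchanging $U$ and $\tilde U$, we may
assume that $\|U-\tilde U\|=(N-\tilde N)(x_0)>0$. Then $x_0$ is interior. At
$x_0$ we have $N'=\tilde N'\ge0$, $N''\le\tilde N''$ and $e\ge\tilde e$. Hence
$F\ge\tilde F$ at $x_0$, which proves \eqref{accr}.

Let $V=(f,g)$. Given $\bar U\in X$, solve the two linear Dirichlet problems
obtained from $U+hA_\lambda U=V$ by freezing $e=e_{\bar U}$. Suppose that $N$
is not nondecreasing, and maximize $N(x_1)-N(x_2)$ over $x_1\le x_2$. Each of
$x_1,x_2$ is an endpoint or a local extremum. So the equation gives
$N(x_1)\le f(x_1)\le f(x_2)\le N(x_2)$, a contradiction. The same applies to
$P$. Thus $\bar U\mapsto U$ maps $X$ continuously into a subset of $X$ that is
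bounded in $C^2$, and Schauder's theorem gives a fixed point. The remaining
assertions follow from \eqref{accr}.
\end{proof}

We use the following form of the Crandall-Liggett theorem \cite{CL}. Let an
operator $A$ in a Banach space satisfy \eqref{accr} for all $h>0$, and let the
range of each $I+hA$ contain the closure of the domain of $A$. Then
$(I+\frac tkA)^{-k}$ converges, as $k\to\infty$, to a continuous semigroup of
contractions on this closure. Every strong solution of $U_t+AU=0$ is a
trajectory of the semigroup. For $U$ in the domain, the error of the $k$-th
approximation is at most $2tk^{-1/2}\|AU\|$, and the trajectory is Lipschitz
with constant $2\|AU\|$.

For fixed $\lambda$, system \eqref{cdf} is semilinear and $e$ is bounded a
priori. By standard parabolic theory \cite{LSU}, each $U_0\in X$ gives a global
solution in $C([0,\infty);X)$, of class $C^{2,1}$ on $[0,1]\times(0,\infty)$.
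It is a strong solution for $t>0$. Hence $S_\lambda(t)$ is the semigroup
generated by $A_\lambda$. In particular it is a contraction, and for
$U\in X\cap C^2$
\begin{equation}\label{CL}
\begin{aligned}
\|S_\lambda(kh)U-(J_h^\lambda)^kU\|&\le2h\sqrt k\,\|A_\lambda U\|,\\
\|S_\lambda(t)U-S_\lambda(s)U\|&\le2|t-s|\,\|A_\lambda U\| .
\end{aligned}
\end{equation}

\subsection{States with bounded fluxes}

\begin{lem}\label{Lcpt}
{\rm(i)} Suppose that $U\in X\cap C^2$ and $\|A_\lambda U\|\le L$, or that $U$
is admissible with fluxes bounded by $L$. Then
\[
Z\le\|D\|_\infty+m+1+4L,\qquad |w'|\le LZ .
\]
{\rm(ii)} Let $\lambda_j\to0$ and $U^j\in X\cap C^2$. If $U^j\to U$ and
$A_{\lambda_j}U^j\to(F,G)$ uniformly, then $U$ is admissible with fluxes
$(F,G)$.
\end{lem}

\begin{proof}
Put $u=n-p$. From \eqref{flux} we obtain
\begin{equation}\label{uw}
w'=-(pF+nG),\qquad u'=\lambda^{-2}Ze-(F-G),\qquad e'=u-D .
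\end{equation}

(i) Suppose that $u(x_0)>\|D\|_\infty+2L$ at an interior point. After a
reflection we may assume $e(x_0)\ge0$. To the right of $x_0$, the function $e$
increases strictly as long as $u>\|D\|_\infty$, and $u'\ge-2L$ as long as
$e\ge0$. So both inequalities persist up to $x=1$, which contradicts $e(1)=0$.
With the exchange symmetry, this gives $|u|<c:=\|D\|_\infty+2L+1$. For
admissible states the same bound follows from \eqref{alg}.

In both cases $|w'|\le LZ$. The function $Y=\sqrt{c^2+4w}$ satisfies
$Z\le Y\le c+Z$, so $|Y'|\le2L$. Since $\int Z=m$, we get $Y\le c+m+2L$.

(ii) Let $L$ bound all the fluxes. By (i), the densities are uniformly bounded,
and along a subsequence $w^j\to w$ uniformly, with $w$ Lipschitz. Let
$\theta(r)=\max(-\epsilon,\min(r,\epsilon))$. Multiply the second equation in
\eqref{uw} by $\theta(e^j)$, which vanishes at both endpoints. This gives
\begin{equation}\label{trunc}
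\lambda_j^{-2}\int Z^je^j\theta(e^j)+\int_{\{|e^j|<\epsilon\}}u^j(u^j-D)\le2L\epsilon .
\end{equation}
The second term is bounded, so $\int Z^je^j\theta(e^j)\to0$. Therefore
$Z^j\to0$ in $L^2(\{e\ne0\})$, and $U\in\cR$.

For large $j$ the set $\{|e^j|<\epsilon\}$ contains $\{e=0\}$, and $u^j\to0$ in
$L^2$ outside $\{e=0\}$. Since $\epsilon$ is arbitrary, \eqref{trunc} yields
\[
\limsup_{j\to\infty}\int_{\{e=0\}}u^j(u^j-D)\le0 .
\]
Also $u^j\rightharpoonup e'+D$, which equals $D$ a.e.\ on $\{e=0\}$. Hence
$u^j\to D$ strongly in $L^2(\{e=0\})$. As $Z^j=\sqrt{(u^j)^2+4w^j}$, both
densities converge strongly in $L^2(0,1)$. So $w=np$, and the first equation in
\eqref{uw} passes to the limit.

On a compact subinterval of $\{e>0\}$ we have $F^j\ge-(n^j)'$ and
$G^j\le-(p^j)'$ for large $j$. The right-hand sides tend to zero as
distributions, so $F\ge0\ge G$ there. The set $\{e<0\}$ is symmetric.
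\end{proof}

\subsection{The limiting stationary problem}

In this subsection $V=(f,g)\in X$. For a solution of \eqref{step}, the fluxes
$F=(f-N)/h$ and $G=(g-P)/h$ are continuous, have bounded variation and vanish
at $x=0,1$.

\begin{lem}\label{Luniq}
Problem \eqref{step} has a unique solution $J_hV$, and $J_h^\lambda V\to J_hV$
as $\lambda\to0$. In particular $J_h:X\to\cR$ is a contraction.
\end{lem}

\begin{proof}
The fluxes of $J_h^\lambda V$ are bounded by $m/h$. By Lemma \ref{Lcpt} this
family is relatively compact in $X$, and each limit point solves \eqref{step}.
It remains to prove uniqueness.

Let $U\ne\tilde U$ be two solutions. Interchanging them if necessary, we have
\[
M=\max\{\max(N-\tilde N),\ \max(P-\tilde P)\}>0 .
\]
Set $\alpha=N-\tilde N-M\le0$ and $\gamma=P-\tilde P-M\le0$. Then
\[
e-\tilde e=\alpha-\gamma,\qquad h(\tilde F-F)=M+\alpha,\qquad
h(\tilde G-G)=M+\gamma,
\]
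and by \eqref{adm}
\begin{equation}\label{diff}
(w-\tilde w)'=-\tilde F\gamma'-\tilde G\alpha'+p(\tilde F-F)+n(\tilde G-G).
\end{equation}
Where $w>0$ we have $e=0$. So \eqref{alg} shows that
\begin{equation}\label{order}
\alpha'>0\text{ and }\gamma'>0\quad\text{a.e.\ on }\{w>\tilde w\},
\end{equation}
and the opposite inequalities hold on $\{w<\tilde w\}$. Let
$\Sigma=\{\alpha=\gamma=0\}$, a compact subset of $(0,1)$. Its points are
interior maxima of $\alpha$, so $w=\tilde w$ on $\Sigma$.

\emph{Step 1: $\Sigma$ is not empty.} By the exchange symmetry we may assume
that $\alpha(x_1)=0>\gamma(x_1)$ for some $x_1$. Then $e(x_1)>\tilde e(x_1)$, so
$e(x_1)>0$ or $\tilde e(x_1)<0$.

Suppose $e(x_1)>0$, and let $a$ be the left end of the component of $\{e>0\}$
containing $x_1$. On $[a,x_1]$ the function $N$ is constant. Hence $\alpha$ is
nonincreasing there, and so it vanishes. On $(a,x_1]$ we get
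$\tilde F=F+M/h>0$, hence $\tilde e\ge0$. Thus
$\gamma(a)=\tilde e(a)-e(a)\ge0$, and $a\in\Sigma$.

Suppose $\tilde e(x_1)<0$, and let $b$ be the right end of the corresponding
component of $\{\tilde e<0\}$. In the same way $\alpha=0$ on $[x_1,b]$. On
$[x_1,b)$ we get $F=\tilde F-M/h<0$, hence $e\le0$. So $b\in\Sigma$.

\emph{Step 2: if $x_0\in\Sigma$ and $(\tilde F+\tilde G)(x_0)>0$, then $\Sigma$
contains an interval $I=[x_0,x_0+\epsilon]$.} Choose $c>0$ and then $\epsilon$
so small that on $I$
\[
\tilde F+\tilde G\ge c,\qquad \tilde F-F\ge c,\qquad \tilde G-G\ge c,
\]
and the total variations of $\tilde F$ and $\tilde G$ on $I$ add up to at most
$c/2$. Suppose that $\rho=\max_I\max(-\alpha,-\gamma)>0$, and let $x$ be the
first point of $I$ where this value is attained. By the exchange symmetry we may
assume $\gamma(x)=-\rho\le\alpha(x)$.

Integrate \eqref{diff} from $x_0$ to $x$. Drop the last two terms, which are
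nonnegative, and integrate the first two by parts. This gives
\begin{equation}\label{gap}
(w-\tilde w)(x)\ge\tilde F(x)\rho+\tilde G(x)|\alpha(x)|-c\rho/2 .
\end{equation}
Since $\gamma>\gamma(x)$ on $[x_0,x)$, every left neighbourhood of $x$ contains
a set of positive measure on which $p<\tilde p$. It follows that
$\tilde e(x)=0$ and, by \eqref{order}, that $w(x)\le\tilde w(x)$.

If $|\alpha(x)|=\rho$, the right-hand side of \eqref{gap} is at least
$c\rho/2$. If $|\alpha(x)|<\rho$, then $e(x)=\alpha(x)-\gamma(x)>0$. So
$F(x)\ge0$ and $\tilde F(x)\ge c$, and the right-hand side is at least
\[
\rho\min\{\tilde F(x),(\tilde F+\tilde G)(x)\}-c\rho/2\ge c\rho/2 .
\]
Both cases contradict $w(x)\le\tilde w(x)$. Hence $\rho=0$.

The reflection interchanges the roles of $U$ and $\tilde U$. So we also have:
if $x_0\in\Sigma$ and $(F+G)(x_0)<0$, then $\Sigma$ contains an interval
$[x_0-\epsilon,x_0]$.

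\emph{Step 3.} Let $[a,b]$ be a connected component of $\Sigma$, possibly a
single point. By Step 2,
\[
(F+G)(a)\ge0,\qquad(\tilde F+\tilde G)(b)\le0 .
\]
On $(a,b)$ the identity \eqref{diff} reduces to $0=(n+p)M/h$. So $N$ and $P$ are
constant on $[a,b]$. Since $f$ and $g$ are nondecreasing, so is $F+G$ on
$[a,b]$. Therefore
\[
(\tilde F+\tilde G)(b)=(F+G)(b)+2M/h>0,
\]
which is a contradiction.
\end{proof}

\begin{lem}\label{Lcons}
Let $U=J_hV$.

{\rm(i)} $FG\le0$ at every point where $w=0$.

{\rm(ii)} If $V\in\cR$ and $\omega$ is a modulus of continuity for $f$ and $g$,
then $\|U-V\|\le2\omega(2\sqrt h)$.
\end{lem}

\begin{proof}
(i) By reflection it suffices to exclude a point $x_0$ with $w(x_0)=0$,
$F(x_0)<0$ and $G(x_0)<0$. Let $(a,x_0]$ be the largest interval of this form
on which $F,G<0$. There $w'\ge0$, so $w=0$, and then $n=p=0$ by \eqref{adm}.
Hence $F$ and $G$ are nondecreasing on $[a,x_0]$, and both are negative at $a$.
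This contradicts the choice of $a$ if $a>0$, and it contradicts $F(0)=0$ if
$a=0$.

(ii) Let $\ell=2\sqrt h$. By reflection it suffices to exclude that
\[
M=\max\{\max(N-f),\ \max(P-g)\}>2\omega(\ell).
\]
We first find a point $x_0$ where $N-f=P-g=M$. Suppose that $N-f=M>P-g$ at
$x_1$; the other case is symmetric. Then $F(x_1)<0$, so $e(x_1)\le0$ and
$e_V(x_1)<0$. Let $x_0$ be the right end of the corresponding component of
$\{e_V<0\}$. As $f$ is constant on it, $N-f=M$ at $x_0$. Thus
$e(x_0)\le0=e_V(x_0)$, which forces $P-g=M$ at $x_0$.

Since $N$ and $P$ are nondecreasing, $N-f$ and $P-g$ are at least $M/2$ on
$[x_0,x_0+\ell]\cap[0,1]$. In particular $x_0+\ell<1$. On this interval
$F,G\le-M/(2h)$. By (i) and \eqref{adm}, $w>0$ and
$w'\ge ZM/(2h)\ge\sqrt w\,M/h$. Hence $Z\ge2\sqrt w\ge(x-x_0)M/h$, and $N+P$
increases by at least $M\ell^2/(2h)=2M$ across the interval. But $N+P-f-g$ is
maximal at $x_0$, so this increase is at most $2\omega(\ell)<M$.
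\end{proof}

\subsection{The entropy estimate}

For a continuous nondecreasing function $\beta$ on $[0,\infty)$ with
$\beta(0)=0$, set
\[
\Psi_\beta(r,x)=\int_0^r\beta\big(\sigma(\sigma-D(x))_+\big)\,d\sigma .
\]
This function is convex in $r$. We suppress the argument $x$. By \eqref{alg}, a
relaxed state with densities $n,p$ satisfies
\begin{equation}\label{Psi}
\partial_r\Psi_\beta(n)=\beta(w),\qquad
0\le\Psi_\beta(n)\le\min(n,p)\,\beta(w).
\end{equation}

\begin{lem}\label{Lent}
Let $V=(f,g)\in\cR$ be Lipschitz, let $U=J_hV$, and let $H$ be given by
\eqref{defH}. Then $e$ lies between $0$ and $e_V$ at every point, and a.e.
\begin{equation}\label{dfb}
|N-f-hH|\le|e_V|-|e|,\qquad |P-g-hH|\le|e_V|-|e| .
\end{equation}
If $\beta$ is $C^1$, then
\begin{equation}\label{ent}
\int\Psi_\beta(n)+h\int_{\{e_V=0\}}\beta'(w)ZH^2\le\int\Psi_\beta(f') .
\end{equation}
\end{lem}

\begin{proof}
We have $e_V-e=h(F-G)$. So the sign conditions in \eqref{adm} give the first
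assertion, and $h|F-G|=|e_V|-|e|$. On $\{w>0\}$, equation \eqref{adm} gives
$F+H=\frac nZ(F-G)$. On $\{w=0\}$, Lemma \ref{Lcons}(i) gives
$|F+H|=|F|\le|F-G|$. The same bounds hold for $G+H$. This proves \eqref{dfb},
and it shows that $F=G=-H$ a.e.\ on $O=\{e_V=0\}$.

Since $n-f'=-hF'$ and $F(0)=F(1)=0$,
\[
\int(n-f')\beta(w)=h\int F\,(\beta(w))' .
\]
On a component $(a,b)$ of $\{e_V\ne0\}$ we have $f'=g'=0$, so
\[
\int_a^b(n-f')\beta(w)=h\int_a^bF\,(\beta(w))'+Q_{a,b},\qquad
Q_{a,b}=h\big(F\beta(w)\big)(a)-h\big(F\beta(w)\big)(b).
\]
The series $\sum Q_{a,b}$ over all components converges absolutely, because
$F\beta(w)$ is Lipschitz. Subtracting and using the convexity of $\Psi_\beta$,
we obtain
\[
\int_O\big(\Psi_\beta(n)-\Psi_\beta(f')\big)\le\int_O(n-f')\beta(w)
=-h\int_O\beta'(w)ZH^2-\sum Q_{a,b}.
\]
Thus \eqref{ent} follows once we show that
\begin{equation}\label{comp}
\int_a^b\Psi_\beta(n)\le Q_{a,b}.
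\end{equation}

On $(a,b)$ we have $hF'=-n$ and $hG'=-p$. So \eqref{adm} has the first integral
\[
w-hFG=c,\qquad c\text{ constant}.
\]
The functions $F$ and $G$ are nonincreasing on $[a,b]$. They take a common
value $s_a$ at $a$ and a common value $s_b\le s_a$ at $b$. Assume $e_V>0$ on
$(a,b)$, so that $F\ge G$. In the other case interchange $(F,n)$ and $(G,p)$
below.

Let $B(s)=\beta((c+hs^2)_+)$. Where $F\ge0$ we have $FG\le F^2$, so
\eqref{Psi} gives $\Psi_\beta(n)\le-hF'B(F)$. Where $F<0$ we have $G<0$ and
$FG\le G^2$, so $\Psi_\beta(n)\le-hG'B(G)$. Integrating, and using
$sB'(s)\ge0$, we find
\[
\int_a^b\Psi_\beta(n)\le h\int_{s_b}^{s_a}B(s)\,ds
\le h\big(s_aB(s_a)-s_bB(s_b)\big)=Q_{a,b}.
\]
This is \eqref{comp}.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{S3}

\emph{Step 1: relaxed data.} Let $V\in\cR$, $\kappa>0$ and
$V^\lambda=J_\kappa^\lambda V$. Then $\|A_\lambda V^\lambda\|\le m/\kappa$. For
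$t\le T$, $h\le1$ and $k=\lceil t/h\rceil$, the estimates \eqref{CL} give
\[
\|S_\lambda(t)V^\lambda-(J_h^\lambda)^kV^\lambda\|
\le\frac{2m}{\kappa}\Big(h+\sqrt{h(T+1)}\Big).
\]
For fixed $h$ only finitely many $k$ occur. By Lemma \ref{Luniq} and the
contraction property, $(J_h^\lambda)^kV^\lambda\to J_h^kJ_\kappa V$ as
$\lambda\to0$. Using the contraction property again,
\[
\limsup_{\lambda\to0}\ \sup_{t\le T}
\|S_\lambda(t)V-J_h^{\lceil t/h\rceil}V\|
\le2\|V-J_\kappa V\|+\frac{2m}{\kappa}\Big(h+\sqrt{h(T+1)}\Big).
\]
By Lemma \ref{Lcons}(ii), the right-hand side is arbitrarily small if first
$\kappa$ and then $h$ are small. Therefore $S_\lambda(\cdot)V$ is Cauchy in
$C([0,T];X)$, and $J_h^{\lceil t/h\rceil}V$ converges uniformly to the same
limit. Calling this limit $S(t)V$, we have
\begin{equation}\label{slow}
S_\lambda(t)V\to S(t)V\quad\text{locally uniformly in }t\ge0,\qquad V\in\cR .
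\end{equation}
The limit lies in the closed set $\cR$. It inherits the semigroup and
contraction properties from $S_\lambda$. This proves (i).

\emph{Step 2: the fast time scale.} Let $U_0\in X\cap C^2$, $\lambda\le1$ and
$W^\lambda(s)=S_\lambda(\lambda^2s)U_0$. The densities are continuous up to
$s=0$ and satisfy
\[
n_s=(\lambda^2n_x-en)_x,\qquad p_s=(\lambda^2p_x+ep)_x,
\]
with zero flux at the endpoints. For $q\ge2$ we get
\[
\frac{d}{ds}\int(n^q+p^q)\le-(q-1)\int(n-p-D)(n^q-p^q)
\le(q-1)\|D\|_\infty\int(n^q+p^q).
\]
Letting $q\to\infty$ gives
$\max(n,p)\le\|U_0'\|\exp(\|D\|_\infty s)$. Also $\lambda^2\|A_\lambda U_0\|$
is bounded, so $W^\lambda$ is uniformly Lipschitz in $s$ by \eqref{CL}. Hence
the family $W^\lambda$ is locally compact for uniform convergence, and its limit
points are locally Lipschitz solutions of \eqref{layer}.

Two such solutions satisfy
\[
\frac d{ds}\int|N-\tilde N|\le\|e_x\|_\infty\int|N-\tilde N|
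+\|\tilde N_x\|_\infty\int|e-\tilde e|,
\]
and likewise for $P$. So the solution is unique by Gronwall's lemma; call it
$\cT(s)U_0$. As a limit of contractions, $\cT(s)$ is a contraction, and it
extends to $X$ by density. For every $U_0\in X$ it follows that
\begin{equation}\label{fast}
S_\lambda(\lambda^2s)U_0\to\cT(s)U_0\quad\text{locally uniformly in }s\ge0 .
\end{equation}

\emph{Step 3: the end of the initial layer.} Again let $U_0\in X\cap C^2$, and
write $(N,P)(s)=\cT(s)U_0$ and $e_0=e_{U_0}$. By \eqref{layer}, $e_s=-Ze$ a.e.
So for a.e.\ $x$, the function $e(x,\cdot)$ keeps its sign and its modulus does
not increase. By continuity, the following holds for every $x$. If $e_0(x)>0$,
then $N(x,\cdot)$ is nonincreasing and $P(x,\cdot)$ is nondecreasing. If
$e_0(x)<0$, the reverse is true. In all cases
\begin{equation}\label{small}
|N(x,s)-N(x,0)|+|P(x,s)-P(x,0)|\le|e_0(x)| .
\end{equation}
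Hence $N$, $P$ and $e$ have pointwise limits $N_\infty$, $P_\infty$ and
$e_\infty$ as $s\to\infty$. We must show that they are continuous, that is, that
no point mass forms.

Since $\frac d{ds}\int e^2=-2\int Ze^2$, there are times $s_j\to\infty$ at which
$\int Ze^2\to0$. Pass to the limit along $s_j$ in the identity
$e(x,s)^3=3\int_0^xe^2(n-p-D)$. We obtain
\[
e_\infty(x)^3=-3\int_0^xDe_\infty^2\qquad\text{for every }x .
\]
So $e_\infty$ is continuous, and hence so is $N_\infty-P_\infty$.

At a zero of $e_0$, both $N_\infty$ and $P_\infty$ are continuous by
\eqref{small}. Near a point where $e_0>0$, the function $N_\infty$ is a
decreasing limit of continuous functions, so it is upper semicontinuous. As it
is nondecreasing in $x$, it is right-continuous. In the same way $P_\infty$ is
left-continuous. Their difference is continuous, so both are continuous. The
case $e_0<0$ is symmetric.

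Monotone functions that converge pointwise to a continuous limit converge
uniformly. Thus $\cT(s)U_0$ converges in $X$. The limit lies in $\cR$ because
$\int Ze^2\to0$ along $s_j$. By density and the contraction property,
$\Pi U_0=\lim_{s\to\infty}\cT(s)U_0$ exists and lies in $\cR$ for every
$U_0\in X$, and $\Pi$ is a contraction. For $V\in\cR$, comparing \eqref{slow}
with \eqref{fast} gives $\cT(s)V=S(0)V=V$. This proves (ii).

\emph{Step 4: matching.} By the contraction property we may take
$U_0^\lambda=U_0$. Given $\epsilon>0$, choose $s_0$ such that
$\|\cT(s)U_0-\Pi U_0\|\le\epsilon$ for $s\ge s_0$. For $t\le\lambda^2s_0$, the
expression in \eqref{conv} tends to zero uniformly, by \eqref{fast} and the
continuity of $S(t)\Pi U_0$ at $t=0$. For $\lambda^2s_0\le t\le T$ we have
\[
\|S_\lambda(t)U_0-S_\lambda(t-\lambda^2s_0)\Pi U_0\|
\le\|S_\lambda(\lambda^2s_0)U_0-\Pi U_0\|\le\epsilon+o(1).
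\]
By \eqref{slow}, $S_\lambda(t-\lambda^2s_0)\Pi U_0-S(t)\Pi U_0\to0$ uniformly
for these $t$. So the upper limit in \eqref{conv} is at most $2\epsilon$. This
completes the proof of Theorem \ref{th1}. \qed

\section{Proofs of Theorems \ref{th2} and \ref{th3}}\label{S4}

\subsection{Proof of Theorem \ref{th2}}

\emph{Step 1: discrete estimates.} Fix $j\ge1$ and $h>0$, and put
$V_k=J_h^kJ_{1/j}V$ for $k\ge0$. Quantities belonging to $V_k$ carry the index
$k$. Constants $K_j$ may depend on $j$, but not on $h$ or $k$.

By \eqref{accr},
$\|J_h^\lambda J^\lambda_{1/j}V-J^\lambda_{1/j}V\|
\le h\|A_\lambda J^\lambda_{1/j}V\|\le hjm$. Letting $\lambda\to0$ and using the
contraction property, we get $\|V_k-V_{k-1}\|\le hjm$ for all $k\ge1$. So
Lemma \ref{Lcpt}(i) gives
\begin{equation}\label{Kj}
Z_k+|w_k'|+|H_k|\le K_j .
\end{equation}
Let $O_k=\{e_{k-1}=0\}$ and $Y_k=\{e_k=0\}\setminus O_k$. By Lemma \ref{Lent}
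the sets $Y_k$ are disjoint, so $\sum|Y_k|\le1$. Outside $O_k\cup Y_k$ we have
$w_k=0$.

Let $y_k=\int\Psi_\beta(n_k)$ for $\beta(s)=s$, and let
$q_k=\int_{O_k}Z_kH_k^2$. By \eqref{ent}, \eqref{Kj} and the Cauchy-Schwarz
inequality,
\begin{equation}\label{yq}
y_k+hq_k\le y_{k-1},\qquad \|w_k'\|_{L^1}\le(mq_k)^{1/2}+K_j|Y_k| .
\end{equation}
Next let $z_k=\int\Psi_\beta(n_k)$ for $\beta(s)=4s^{1/4}$. Approximate
$\beta'$ from below by $\min(i,s^{-3/4})$ with $i\to\infty$, and use
$Z\ge2\sqrt w$. Then \eqref{ent} gives
\begin{equation}\label{zq}
z_k+2h\int_{O_k\cap\{w_k>0\}}w_k^{-1/4}H_k^2\le z_{k-1},\qquad z_k\le4(m+y_k).
\end{equation}
For $\beta(s)=s$ we also have $\Psi_\beta(n)\ge\min(n,p)^3/3$. Hence
$\|Z_k\|_{L^3}^3\le K(1+y_k)$.

Since $\int\sqrt{w_k}\le m/2$, we have
\begin{equation}\label{wmax}
\max w_k\le m^2/4+\|w_k'\|_{L^1},\qquad y_k\le m\max w_k .
\end{equation}
So there is $K_*\ge1$, independent of $j$, such that $q_k\ge y_k^2/K_*$ whenever
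$y_k\ge K_*$ and $K_j|Y_k|\le1$. Among the steps with $y_k\ge K_*$, call a step
exceptional if $K_j|Y_k|>1$ or $y_k<y_{k-1}/2$. The number $K_j'$ of exceptional
steps is bounded independently of $h$. Every other step with $y_k\ge K_*$
satisfies
\[
\frac1{y_k}-\frac1{y_{k-1}}\ge\frac{hq_k}{y_ky_{k-1}}\ge\frac h{2K_*}.
\]
As $y_k$ is nonincreasing, $y_k\ge K_*$ implies $1/y_k\ge(k-K_j')h/(2K_*)$. We
now fix $h=h_j\le1/j$ so small that $K_j^2h_j\le1/j$ and
\begin{equation}\label{ybound}
y_k\le K\big(1+1/(kh)\big)\qquad\text{for }kh\ge1/j .
\end{equation}

Define $U^j(t)=V_k$ for $(k-1)h<t\le kh$, and define $n^j,w^j,H^j,\dots$ in the
same way. By Theorem \ref{th1}(i) and Lemma \ref{Lcons}(ii),
$U^j(t)\to S(t)V$ locally uniformly. The sets $Y_k$ fill a region of space-time
of measure at most $h_j$. By \eqref{Kj}, the restrictions of $w^j_x$ and $H^j$
to this region tend to zero in $L^2$. Hence \eqref{yq} and \eqref{ybound} give,
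for each $\tau>0$ and all large $j$,
\begin{equation}\label{unif}
\sup_{t\ge\tau}\|Z^j(t)\|_{L^3}^3+\int_\tau^\infty\|w^j_x\|_{L^1}^2\,dt
\le K(1+1/\tau).
\end{equation}
Let $\Omega=(0,1)\times(\tau,T)$. By \eqref{wmax}, $w^j$ is bounded in
$L^2(\Omega)$. By \eqref{zq} and \eqref{ybound} we can write
\begin{equation}\label{Hsplit}
H^j=(w^j)^{1/8}\xi^j+\eta^j,\qquad
\xi^j\text{ bounded in }L^2(\Omega),\quad\eta^j\to0\text{ in }L^2(\Omega).
\end{equation}
So $H^j$ is bounded in $L^{16/9}(\Omega)$.

\emph{Step 2: passage to the limit.} By \eqref{alg}, $w^j$ is a nondecreasing
function of $n^j$ at each $x$, and
\[
|w^j-w^l|^2\le\big(2n^j+2n^l+\|D\|_\infty\big)(n^j-n^l)(w^j-w^l).
\]
Moreover, by \eqref{unif},
\[
\iint_\Omega(n^j-n^l)(w^j-w^l)=-\iint_\Omega(N^j-N^l)(w^j-w^l)_x\to0
\quad\text{as }j,l\to\infty .
\]
Hence $w^j$ is Cauchy in $L^1(\Omega)$.

The functions $u^j=n^j-p^j=e^j_x+D$ converge weakly to
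$u=e_x+D=D\one_{\{e=0\}}$. Since $(u^j)^2=Du^j$ and $u^2=Du$, the convergence is
strong in $L^2(\Omega)$. Therefore $n^j$ and $p^j$ converge in measure. By
\eqref{unif} they converge in $L^r(\Omega)$ for every $r<3$. Their limits are
$n=N_x$ and $p=P_x$, and $w^j\to w=np$.

Let $\bar H$ be a weak limit point of $H^j$ in $L^{16/9}(\Omega)$. The conjugate
exponent $16/7$ is less than $3$. So $w^j_x=Z^jH^j$ converges weakly in
$L^1(\Omega)$ along the subsequence, and $w_x=Z\bar H$. By \eqref{Hsplit},
$H^j\to0$ in $L^1(\Omega\cap\{w=0\})$. Thus $\bar H$ is the function $H$ of
\eqref{defH}.

Estimate \eqref{smooth} follows from \eqref{unif} by lower semicontinuity. The
monotonicity of $e$ follows from the first assertion of Lemma \ref{Lent}.
Finally, sum \eqref{dfb} over the steps between $s$ and $t$. The right-hand
sides telescope, and the incomplete steps contribute at most $2K_jh_j\to0$.
Passing to the weak limit gives \eqref{fb}. \qed

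\subsection{Proof of Theorem \ref{th3}}

Write $U(t)=S(t)\Pi U_0$.

(i) If $U\in\cR$ and $(a,b)$ is a component of $\{e\ne0\}$, then $e'=-D$ on
$(a,b)$ and $e(a)=e(b)=0$. This is impossible if $D$ does not change sign. If
$e_{U_0}=0$, then $U_0\in\cR$ and $\Pi U_0=U_0$, and $e(t)=0$ by Theorem
\ref{th2}.

(ii) If $e(t)=0$, then $N'=P'+D$ as measures, with $N',P'\ge0$. Hence
$m_n\ge\int D_+$, that is, $\delta\ge0$.

(iii) By \eqref{alg}, $\int\min(n,p)\ge\delta$ at every positive time. So
$\max_xw(x,s)\ge\delta^2$ for a.e.\ $s$. Suppose that $e(t)\ne0$ for some $t>1$.
Then $e(s)\ne0$ for all $s\le t$, so $w(\cdot,s)$ vanishes on an interval. Thus
$\|w_x(s)\|_{L^1}\ge\delta^2$ for a.e.\ $s<t$, and \eqref{smooth} gives
$(t-1)\delta^4\le K$.

For the uniform convergence, let $c_*>0$ be the unique number with
$\int\nu(c_*,D)=m_n$. Let $U_*$ be the neutral state with $np=c_*$. By
\eqref{smooth} there are times $t_i\to\infty$ at which $e=0$ and the
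oscillation of $w$ tends to zero. Since $\int\nu(w,D)=m_n$ at these times, we
get $U(t_i)\to U_*$.

For fixed $\lambda$, let $h\to\infty$ in $J_h^\lambda U_*$. The fluxes tend to
zero, so by Lemma \ref{Lcpt}(i) and \eqref{flux} a subsequence converges in
$C^2$. Its limit $U_*^\lambda$ satisfies $A_\lambda U_*^\lambda=0$, and so it is
fixed by $S_\lambda(t)$. By Lemma \ref{Lcpt}, every limit point of
$U_*^\lambda$ as $\lambda\to0$ is admissible with zero fluxes. Its product $w$
is therefore constant. The value $w=0$ would give $n\le D_+$, contradicting
$\delta>0$. So $w>0$ and $e=0$, and we conclude that $U_*^\lambda\to U_*$. In
particular $U_*$ is fixed by $S(t)$.

For $t\ge t_i$ the contraction property now gives
\[
\|S_\lambda(t)U_0^\lambda-U(t)\|\le\|S_\lambda(t_i)U_0^\lambda-U_*^\lambda\|
+\|U_*^\lambda-U_*\|+\|U(t_i)-U_*\| .
\]
As $\lambda\to0$ the right-hand side tends to $2\|U(t_i)-U_*\|$, and the layer
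term in \eqref{conv} tends to zero uniformly for $t\ge t_i$. Combining this with
\eqref{conv} on $[0,t_i]$ and letting $i\to\infty$ proves the claim.

(iv) Since $D$ changes sign, its primitive is not monotone. So there are
$0<a<b<1$ such that $\int_a^bD=0$ and $D\not\equiv0$ on $(a,b)$. Put $n=p=0$ on
$(a,b)$. Elsewhere put $n=D_++\sigma$ and $p=D_-+\sigma$, where the constant
$\sigma>0$ is chosen so that $\int n=m_n$. This defines a state $V\in\cR$, with
$e_V=-\int_a^xD$ on $(a,b)$ and $e_V=0$ elsewhere. Let
$2c_0=\|e_V\|_\infty>0$.

Choose $t_0>0$ such that $\|S(t)V-V\|\le c_0/4$ on $[0,t_0]$. If
$\|U_0-V\|<c_0/4$, then $\|S(t)\Pi U_0-V\|\le c_0/2$ on $[0,t_0]$, because
$\Pi V=V$ and both $\Pi$ and $S(t)$ are contractions. Hence
$\|e(t)-e_V\|_\infty\le c_0$, and $\|e(t)\|_\infty\ge c_0$ on $[0,t_0]$. This
completes the proof of Theorem \ref{th3}. \qed

\end{document}
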